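\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vv}{\varphi}
\newcommand{\cF}{\mathcal F}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short proof of uniform stability for the \\[0.2cm] non-self-adjoint inverse Sturm-Liouville problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that a complex Sturm-Liouville potential and the coefficients of the boundary conditions are Lipschitz continuous functions of the eigenvalues and the weight numbers, provided that these data stay in a ball and the inverse operator from the main equation has norm at most $K$. We give a short self-contained proof of this theorem. The operator of the main equation is a product $AB$, and the reversed product $BA$ is the Gelfand-Levitan operator. Furthermore, the potential can be expressed through the Gelfand-Levitan kernel without differentiating that kernel. These two facts reduce the theorem to subtracting two linear integral equations. They also show that the Lipschitz constant is $O(K^3)$ as $K \to \infty$.

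\vspace{1cm}

\section{Introduction} \label{sec:intr}

Let $q \in L_2(0,\pi)$ be complex-valued, and let $h, H \in \mathbb C$. We write $L = L(q,h,H)$ for the boundary value problem
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0,\pi), \\ \label{bc}
y'(0) - h y(0) = 0, \quad y'(\pi) + H y(\pi) = 0.
\end{gather}
Our subject is the reconstruction of $q$, $h$, and $H$ from the eigenvalues and the weight numbers. This reconstruction is called \textit{uniformly stable} on a set of spectral data if it is Lipschitz continuous there, with one constant for the whole set.

The classical theory of this inverse problem goes back to Gelfand and Levitan \cite{GL51} and is presented in \cite{FY01, Mar11}. For real potentials, uniform stability was established by Savchuk and Shkalikov \cite{SS10}. Hryniv \cite{Hryn11} gave another proof, based on the Gelfand-Levitan equation. He bounds the inverse of the Gelfand-Levitan operator by positivity and by uniform estimates for Riesz bases. For potentials in $L_2$, he then proves the stability of a derivative of the transformation kernel, with the help of finite-data approximations.

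Positivity is not available for complex potentials. Bondarenko \cite{Bond24} treated this case by the method of spectral mappings, which leads to a linear \textit{main equation} with an operator $I + \tilde R(x)$ in the space of bounded sequences. The central result of that paper, \cite[Theorem~2.4]{Bond24}, is uniform stability on balls of spectral data under the constraint $\| (I + \tilde R(x))^{-1} \| \le K$. Its proof has two stages. In the first, the matrix entries of $\tilde R(x)$ and of the inverse operator are estimated together with their $x$-derivatives, and a bound for $q$ is deduced. In the second, the estimates are repeated for differences and inserted into a differentiated series. The method was later extended to polynomial boundary conditions \cite{BC25}, matrix potentials \cite{Bond25}, and higher orders \cite{Bond26}. In \cite{Bond25}, stability is derived from uniform boundedness by reconstruction formulas, while the boundedness still rests on an analysis of the main equation.

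We prove the theorem of \cite{Bond24} in one stage, by means of two identities.
\begin{enumerate}
\item There is a factorization $\tilde R(x) = AB$ for which $BA$ is the Gelfand-Levitan operator on $(0,x)$. Thus, the constraint of \cite{Bond24} bounds the inverse in the Gelfand-Levitan equation.
\item The potential is given by the formula \eqref{formula}, which contains the solution of that equation but none of its derivatives. Thus, stability of the solution in the maximum norm already implies stability of $q$ in $L_2$.
\end{enumerate}
The estimate requires no entrywise analysis of an inverse matrix, no preliminary bound for $q$, no Riesz bases, and no approximation. It also gives an explicit dependence of the constant on $K$, which is not specified in \cite{Bond24}.

The closest earlier argument is that of \cite{Hryn11}. We follow its route from the spectral data through the Gelfand-Levitan equation to the potential, and its operator derivation of that equation. The two identities above replace the positivity argument and the analysis of the differentiated kernel. The separate tools are classical. The relation between $(I + AB)^{-1}$ and $(I + BA)^{-1}$ is the commutation formula (see \cite{Deift78}). Formula \eqref{formula} is a version, on the diagonal, of the Bellman-Krein identity for the Fredholm resolvent \cite{Bell57, Krein55}; we prove it directly under the low regularity that is available here. The power series in Lemma~\ref{lem:f} is the device of Duffin and Eachus \cite{DE42}.

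Section~\ref{sec:main} contains the statements. The factorization is obtained in Section~\ref{sec:fact}, the formula for the potential in Section~\ref{sec:rec}, and the stability estimate in Section~\ref{sec:stab}. Section~\ref{sec:solv} plays no part in the proof of the estimate. It verifies the known solvability of the inverse problem, so that no result of \cite{Bond24} has to be assumed.

We use the following \textbf{notations}:
\begin{itemize}
\item $C$ stands for positive constants that depend only on the radius $\Omega$ introduced below.
\item $\| \cdot \|$ is the $L_2$-norm or the corresponding operator norm, and $\langle y, z \rangle := \int_0^{\pi} y(t) z(t) \, dt$ (without complex conjugation).
\item $W := W_2^1[-2\pi, 2\pi]$ with $\| f \|_W^2 = \| f \|^2 + \| f' \|^2$, and $\Delta := \{ (x,t) \colon 0 \le t \le x \le \pi \}$.
\item $m$ is the space of bounded sequences $a = [a_{ni}]_{n \ge 1, \, i = 0, 1}$ with the supremum norm.
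\item For objects $\gamma^{(1)}$ and $\gamma^{(2)}$ built from two sets of data, $\de \gamma := \gamma^{(1)} - \gamma^{(2)}$.
\end{itemize}

\section{Main results} \label{sec:main}

Let $\vv(x,\rho)$ solve \eqref{eqv} with $\la = \rho^2$, $\vv(0,\rho) = 1$, and $\vv'(0,\rho) = h$. Assume that the eigenvalues $\la_n = \rho_n^2$ of $L$ are algebraically simple, and choose $\arg \rho_n \in [-\tfrac{\pi}{2}, \tfrac{\pi}{2})$. The \textit{spectral data} of $L$ are $S = \{ \rho_n, \al_n \}_{n \ge 1}$, where
\begin{equation} \label{defal}
\al_n := \left( \int_0^{\pi} \vv^2(x,\rho_n) \, dx \right)^{-1}.
\end{equation}
They have the standard asymptotics (see \cite{FY01})
\begin{equation} \label{asympt}
\rho_n = n - 1 + \frac{\om}{\pi n} + \frac{\varkappa_n}{n}, \quad \al_n = \frac{2}{\pi} + \frac{s_n}{n}, \qquad \om = h + H + \frac{1}{2} \int_0^{\pi} q(x) \, dx,
\end{equation}
with $\{ \varkappa_n \}, \{ s_n \} \in l_2$. The data $\tilde S$ of $L(0,0,0)$ are $\tilde \rho_n = n - 1$, $\tilde \al_1 = \frac{1}{\pi}$, and $\tilde \al_n = \frac{2}{\pi}$ for $n \ge 2$.

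\begin{ip} \label{ip:main}
Recover the triple $(q,h,H)$ from $S$.
\end{ip}

We recall the setting of \cite{Bond24}. For sequences with $\om = 0$, the distance used there is
$$
d(S^{(1)}, S^{(2)}) = \left( \sum_{n = 1}^{\infty} n^2 \bigl( |\de \rho_n|^2 + |\de \al_n|^2 \bigr) \right)^{1/2}.
$$
For $\Omega > 0$, the ball $\mathring B_{\Omega}$ consists of all complex sequences $S = \{ \rho_n, \al_n \}_{n \ge 1}$ with $\arg \rho_n \in [-\tfrac{\pi}{2}, \tfrac{\pi}{2})$, $\om = 0$, and $d(S, \tilde S) \le \Omega$. Given $S \in \mathring B_{\Omega}$, put
$$
\hat \rho_n := \rho_n - \tilde \rho_n, \qquad T_n := \begin{bmatrix} \hat \rho_n & 1 \\ 0 & 1 \end{bmatrix}, \qquad \tilde D(x,\rho,\theta) := \int_0^x \cos \rho t \cos \theta t \, dt.
$$
The operator of the main equation acts in $m$ by $(\tilde R(x) a)_{ni} = \sum_{k,j} \tilde R_{ni,kj}(x) a_{kj}$, where
\begin{equation} \label{defR}
\begin{bmatrix} \tilde R_{n0,k0}(x) & \tilde R_{n0,k1}(x) \\ \tilde R_{n1,k0}(x) & \tilde R_{n1,k1}(x) \end{bmatrix} := T_n^{-1}
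\begin{bmatrix} \al_k \tilde D(x,\rho_n,\rho_k) & -\tilde \al_k \tilde D(x,\rho_n,\tilde \rho_k) \\ \al_k \tilde D(x,\tilde \rho_n,\rho_k) & -\tilde \al_k \tilde D(x,\tilde \rho_n,\tilde \rho_k) \end{bmatrix} T_k.
\end{equation}
The factor $T_n^{-1}$ produces divided differences in the first row. If $\hat \rho_n = 0$, they are replaced by the derivatives of $\tilde D(x,\rho,\theta)$ with respect to $\rho$ at $\rho = \tilde \rho_n$. For $K > 0$, let
$$
\mathring B_{\Omega,K} := \bigl\{ S \in \mathring B_{\Omega} \colon \| (I + \tilde R(x))^{-1} \|_{m \to m} \le K \text{ for all } x \in [0,\pi] \bigr\}.
$$

The following statement is \cite[Theorem~2.4]{Bond24}, with the dependence on $K$ made explicit.

\begin{thm} \label{thm:uni}
Let $S^{(1)}, S^{(2)} \in \mathring B_{\Omega,K}$, and let $(q^{(s)}, h^{(s)}, H^{(s)})$, $s = 1, 2$, be solutions of Inverse Problem~\ref{ip:main} for these data. Then
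$$
\| q^{(1)} - q^{(2)} \|_{L_2} + |h^{(1)} - h^{(2)}| + |H^{(1)} - H^{(2)}| \le C(\Omega) (1 + K)^3 \, d(S^{(1)}, S^{(2)}).
$$
\end{thm}

In particular, the solution is unique. Its existence is a separate known fact (see \cite[Theorem~2.2]{Bond24} and \cite[Theorem~1.6.3]{FY01}), which we reprove in Section~\ref{sec:solv}.

\begin{prop} \label{prop:solv}
Inverse Problem~\ref{ip:main} has a solution for every $S \in \mathring B_{\Omega,K}$.
\end{prop}

Hence $S \mapsto (q,h,H)$ is a Lipschitz continuous mapping defined on the whole of $\mathring B_{\Omega,K}$.

Apart from \eqref{asympt}, we take only one fact from Sturm-Liouville theory without proof. It is the existence of the transformation operator (see \cite[Section~1.2]{Mar11}, \cite[Section~1.3]{FY01}). No bound for its kernel is needed.

\begin{prop} \label{prop:trans}
For complex $q \in L_2(0,\pi)$ and $h \in \mathbb C$, there is a continuous function $G$ on $\Delta$ such that, for all $\rho \in \mathbb C$,
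$$
\vv(x,\rho) = \cos \rho x + \int_0^x G(x,t) \cos \rho t \, dt, \qquad G(x,x) = h + \frac{1}{2} \int_0^x q(t) \, dt.
$$
\end{prop}

\section{Factorization of the main equation} \label{sec:fact}

In this section, we pass from the operator $\tilde R(x)$ to the Gelfand-Levitan operator. For $S \in \mathring B_{\Omega}$, define the even function
$$
f(t) := \sum_{n = 1}^{\infty} \bigl( \al_n \cos \rho_n t - \tilde \al_n \cos \tilde \rho_n t \bigr), \quad |t| \le 2\pi.
$$
The series converges absolutely and uniformly, since the Cauchy-Schwarz inequality gives
\begin{equation} \label{sumxi}
\sum_{n = 1}^{\infty} \xi_n \le C, \qquad \xi_n := |\hat \rho_n| + |\al_n - \tilde \al_n|.
\end{equation}

\begin{lem} \label{lem:f}
On $\mathring B_{\Omega}$, we have $\| f \|_W \le C$ and $\| \de f \|_W \le C d$, where $d := d(S^{(1)}, S^{(2)})$.
\end{lem}

\begin{proof}
Expanding $e^{i \hat \rho_n t}$ in powers of $t$, we see that $\de f$ is the even part of
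$$
\sum_{n = 1}^{\infty} \de \bigl( \al_n e^{i \rho_n t} \bigr) = \sum_{j = 0}^{\infty} \frac{(it)^j}{j!} \Phi_j(t), \qquad \Phi_j(t) := \sum_{n = 1}^{\infty} \de \bigl( \al_n \hat \rho_n^{\,j} \bigr) e^{i(n-1)t}.
$$
Since $|\al_n|, |\hat \rho_n| \le \beta := 1 + \Omega$, we have $|\de (\al_n \hat \rho_n^{\,j})| \le \beta^j (|\de \al_n| + j |\de \rho_n|)$. Thus, the double series converges absolutely, and Parseval's identity gives $\| \Phi_j \|_W \le 2 \sqrt{\pi} (j + 1) \beta^j d$. Multiplication by $t$ has norm at most $2\pi + 1$ in $W$. Therefore
$$
\| \de f \|_W \le 2 \sqrt{\pi} \, d \sum_{j = 0}^{\infty} \frac{(j+1) (2\pi + 1)^j \beta^j}{j!} = C d.
$$
The choice $S^{(2)} = \tilde S$, for which $f^{(2)} = 0$, yields the bound for $f$.
\end{proof}

For $x, t \in [0,\pi]$, introduce the symmetric kernel
\begin{equation} \label{defF}
F(x,t) := \frac{f(x+t) + f(x-t)}{2} = \sum_{n = 1}^{\infty} \bigl( \al_n \cos \rho_n x \cos \rho_n t - \tilde \al_n \cos \tilde \rho_n x \cos \tilde \rho_n t \bigr).
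\end{equation}
Let $\cF_x$ be the integral operator with this kernel in $L_2(0,x)$, and let $\cF := \cF_{\pi}$. Translations are continuous in $L_2$, so $x \mapsto F(x,\cdot)$ is a continuously differentiable function with values in $L_2(0,\pi)$. Its derivative is $z_x(t) := \frac{1}{2} (f'(x+t) + f'(x-t))$. By Lemma~\ref{lem:f} and the embedding $W \subset C[-2\pi,2\pi]$,
\begin{equation} \label{estF}
|F(x,t)| + \| z_x \| \le C, \qquad |\de F(x,t)| + \| \de z_x \| \le C d, \qquad x, t \in [0,\pi].
\end{equation}

\begin{lem} \label{lem:AB}
If $S \in \mathring B_{\Omega,K}$, then $I + \cF_x$ is invertible and $\| (I + \cF_x)^{-1} \| \le 1 + CK$ for $0 < x \le \pi$.
\end{lem}

\begin{proof}
Put
\begin{align*}
u_{n0}(t) & := \frac{\cos \rho_n t - \cos \tilde \rho_n t}{\hat \rho_n}, & u_{n1}(t) & := \cos \tilde \rho_n t, \\
v_{n0}(t) & := \al_n \hat \rho_n \cos \rho_n t, & v_{n1}(t) & := \al_n \cos \rho_n t - \tilde \al_n \cos \tilde \rho_n t,
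\end{align*}
with $u_{n0}(t) := -t \sin \tilde \rho_n t$ if $\hat \rho_n = 0$. The definitions \eqref{defR} and \eqref{defF} say precisely that
\begin{equation} \label{uv}
\tilde R_{ni,kj}(x) = \int_0^x u_{ni}(t) v_{kj}(t) \, dt, \qquad F(s,t) = \sum_{k,j} v_{kj}(s) u_{kj}(t).
\end{equation}
The $\rho$-derivative of $\cos \rho t$ is bounded for $|\mathrm{Im}\, \rho| \le \Omega$, $t \in [0,\pi]$, so $|u_{ni}(t)| \le C$ and $|v_{ni}(t)| \le C \xi_n$. In view of \eqref{sumxi}, the operators
$$
A \colon L_2(0,x) \to m, \quad (Ay)_{ni} := \int_0^x u_{ni}(t) y(t) \, dt, \qquad
B \colon m \to L_2(0,x), \quad Ba := \sum_{k,j} a_{kj} v_{kj},
$$
have norms at most $C$. By \eqref{uv}, $\tilde R(x) = AB$ and $\cF_x = BA$. It remains to use the identity
$$
(I + BA)^{-1} = I - B (I + AB)^{-1} A,
$$
which is checked by multiplication.
\end{proof}

\section{Reconstruction formula} \label{sec:rec}

In this section, we express the potential through the solution of the Gelfand-Levitan equation
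\begin{equation} \label{GL}
G(x,t) + F(x,t) + \int_0^x G(x,s) F(s,t) \, ds = 0, \quad (x,t) \in \Delta.
\end{equation}

Let $S \in \mathring B_{\Omega}$, and let $G$ be any continuous function on $\Delta$, extended by zero for $t > x$. Write
$$
g_x := G(x,\cdot), \qquad \si(x) := G(x,x), \qquad (Xy)(x) := y(x) + \langle g_x, y \rangle.
$$
The operator $X$ and its transpose $X^{\top}$ with respect to $\langle \cdot, \cdot \rangle$ are invertible in $L_2(0,\pi)$, because each is the identity plus a Volterra operator. Put $c_n(t) := \cos \rho_n t$ and $\vv_n := X c_n$. Adding the Fourier cosine series of $y$ to the series for $\cF y$ given by \eqref{defF}, we get $(I + \cF) y = \sum_n \al_n \langle y, c_n \rangle c_n$ in $L_2(0,\pi)$. Hence the operator $P := X (I + \cF) X^{\top}$ acts by the rule
\begin{equation} \label{defP}
P y = \sum_{n = 1}^{\infty} \al_n \langle y, \vv_n \rangle \vv_n.
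\end{equation}
Note also that the left-hand side of \eqref{GL} is the kernel of $X(I + \cF) - I$.

\begin{lem} \label{lem:GL}
If the spectral data of $L$ lie in $\mathring B_{\Omega,K}$, then the kernel $G$ from Proposition~\ref{prop:trans} satisfies \eqref{GL}.
\end{lem}

\begin{proof}
Here $\vv_n = \vv(\cdot,\rho_n)$ are the eigenfunctions. Green's formula and \eqref{defal} give $\langle \vv_n, \vv_k \rangle = 0$ for $n \ne k$ and $\al_n \langle \vv_n, \vv_n \rangle = 1$. By \eqref{defP}, $P \vv_k = \vv_k$ for all $k$, and therefore $P^2 = P$. By Lemma~\ref{lem:AB}, $P$ is invertible, so $P = I$. Thus $X(I + \cF) - I = (X^{\top})^{-1} - I$. The right-hand side is a Volterra operator whose kernel vanishes for $t < x$. This proves \eqref{GL} almost everywhere, and hence on $\Delta$ by continuity.
\end{proof}

\begin{lem} \label{lem:formula}
Let $S \in \mathring B_{\Omega}$, and let $G$ be a continuous solution of \eqref{GL}. Then $\si \in W_2^1[0,\pi]$ and
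\begin{equation} \label{formula}
\si'(x) = -f'(2x) + \si^2(x) - 2 \langle g_x, z_x \rangle.
\end{equation}
\end{lem}

\begin{proof}
Put $w_x := F(x,\cdot)$ and $p(x) := \langle g_x, w_x \rangle$. Equation \eqref{GL} at $t = x$ reads
\begin{equation} \label{sip}
\si(x) = -\tfrac{1}{2} \bigl( f(2x) + f(0) \bigr) - p(x),
\end{equation}
so we have to differentiate $p$. The function $E(x,t) := F(x,t) + \langle g_x, w_t \rangle$ is continuous on $[0,\pi]^2$, and $E(x,x) = -\si(x)$. By \eqref{GL}, the function $r_x := w_x + (I + \cF) g_x$ vanishes on $[0,x]$. On $(x,\pi]$, it equals $E(x,\cdot)$. Let $0 \le a < b \le \pi$. Since $I + \cF$ is symmetric and $g_a r_b = 0$, we have
$$
\langle g_b, w_a \rangle - \langle g_a, w_b \rangle = \langle g_b, r_a \rangle - \langle g_a, r_b \rangle = \int_a^b G(b,t) E(a,t) \, dt.
$$
Consequently,
$$
p(b) - p(a) = \langle g_a + g_b, \, w_b - w_a \rangle + \int_a^b G(b,t) E(a,t) \, dt.
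$$
Divide by $b - a$ and let $a, b \to x$. In $L_2(0,\pi)$, we have $g_a, g_b \to g_x$ and $(w_b - w_a)/(b - a) \to z_x$. Hence $p'(x) = 2 \langle g_x, z_x \rangle - \si^2(x)$ at every point, and this derivative is continuous. Now \eqref{sip} implies the assertion.
\end{proof}

\section{Uniform stability} \label{sec:stab}

It remains to subtract two copies of \eqref{GL} and two copies of \eqref{formula}.

\begin{lem} \label{lem:stab}
For $s = 1, 2$, let $S^{(s)} \in \mathring B_{\Omega}$, and let $G^{(s)}$ be a continuous solution of the corresponding equation \eqref{GL}. Suppose that $\| (I + \cF_x^{(s)})^{-1} \| \le M$ for $0 < x \le \pi$, where $M \ge 1$. Then
$$
\max_{\Delta} |\de G| \le C M^2 d, \qquad \| \de \si' \| \le C M^3 d.
$$
\end{lem}

\begin{proof}
On the interval $(0,x)$, equation \eqref{GL} gives
\begin{equation} \label{two}
(I + \cF_x^{(s)}) g_x^{(s)} = -F^{(s)}(x,\cdot), \qquad
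(I + \cF_x^{(1)}) \, \de g_x = -\de F(x,\cdot) - (\de \cF_x) g_x^{(2)}.
\end{equation}
By \eqref{estF}, the first relation implies $\| g_x^{(s)} \| \le CM$, and then the second implies $\| \de g_x \| \le C M^2 d$. Estimating the integrals in \eqref{two} pointwise by the Cauchy-Schwarz inequality, we get $|G^{(s)}| \le CM$ and $|\de G| \le C M^2 d$ on $\Delta$. Finally, by \eqref{formula},
$$
\de \si'(x) = -\de f'(2x) + \bigl( \si^{(1)}(x) + \si^{(2)}(x) \bigr) \de \si(x) - 2 \langle \de g_x, z_x^{(1)} \rangle - 2 \langle g_x^{(2)}, \de z_x \rangle.
$$
The first term has $L_2$-norm at most $Cd$ by Lemma~\ref{lem:f}. The other three are bounded pointwise by $C M^3 d$, $C M^2 d$, and $C M d$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
By Lemmas~\ref{lem:AB} and~\ref{lem:GL}, the transformation kernels of the two problems satisfy the hypothesis of Lemma~\ref{lem:stab} with $M = 1 + CK$. For each problem, Proposition~\ref{prop:trans} and the equality $\om = 0$ give
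$$
q = 2 \si', \qquad h = \si(0), \qquad H = -\si(\pi).
$$
Hence $\| \de q \| + |\de h| + |\de H| \le C (1 + K)^3 d$.
\end{proof}

\section{Solvability of the inverse problem} \label{sec:solv}

For completeness, we prove Proposition~\ref{prop:solv} by adapting the classical argument of \cite{GL51}.

\begin{proof}[Proof of Proposition~\ref{prop:solv}]
By Lemma~\ref{lem:AB}, $\| (I + \cF_x)^{-1} \| \le M := 1 + CK$ for $0 < x \le \pi$. This is the only consequence of the constraint on $\tilde R(x)$ that we use.

\smallskip

\textit{Step 1: the kernel.} In terms of $\gamma_x(\tau) = G(x, x\tau)$, equation \eqref{GL} takes the form
$$
\gamma_x(\tau) + x \int_0^1 \gamma_x(s) F(xs, x\tau) \, ds = -F(x, x\tau), \quad \tau \in [0,1].
$$
The operator on the left is the identity plus a compact operator in $C[0,1]$. It is injective, and hence invertible, for each $x \in [0,\pi]$. The operator and the right-hand side depend continuously on $x$, so $\gamma_x$ does too. Therefore
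\begin{equation} \label{defG}
G(x,t) := -F(x,t) - x \int_0^1 \gamma_x(s) F(xs,t) \, ds
\end{equation}
is a continuous solution of \eqref{GL}. If $f$ is smooth, the same reasoning shows that $G$ is smooth. Put $q := 2\si'$ and $h := \si(0)$. By Lemma~\ref{lem:formula}, $q \in L_2(0,\pi)$.

\smallskip

\textit{Step 2: the differential equation.} We claim that $X(\cos \rho t) = \vv(\cdot,\rho)$ for these $q$ and $h$. Suppose first that $f$ is smooth. Since $f$ is even, \eqref{defG} gives $\partial_t G(x,0) = 0$. For smooth $y$ with $y'(0) = 0$, two integrations by parts yield
\begin{equation} \label{comm}
(Xy)''(x) - (Xy'')(x) = q(x) y(x) + \int_0^x V(x,s) y(s) \, ds, \qquad V := \partial_x^2 G - \partial_t^2 G.
\end{equation}
Take $y = F(\cdot,t)$. Then $y'(0) = 0$ and $y'' = \partial_t^2 F(\cdot,t)$. By \eqref{GL}, $(Xy)(x) = -G(x,t)$ and $(Xy'')(x) = -\partial_t^2 G(x,t)$ for $x > t$. Thus, \eqref{comm} becomes $(I + \cF_x) V(x,\cdot) = -q(x) F(x,\cdot)$, whence $V(x,t) = q(x) G(x,t)$. Now \eqref{comm} reads $(Xy)'' - Xy'' = q \, Xy$. For $y = \cos \rho t$, we also have $(Xy)(0) = 1$ and $(Xy)'(0) = h$, which proves the claim.

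In general, let $S^N \in \mathring B_{\Omega}$ coincide with $S$ for $n \le N$ and with $\tilde S$ for $n > N$. Then $f^N$ is smooth and $d(S^N, S) \to 0$. By \eqref{estF}, $\| (I + \cF_x^N)^{-1} \| \le 2M$ for all $x$ when $N$ is large, so the preceding construction applies to $S^N$. Lemma~\ref{lem:stab} shows that $G^N \to G$ uniformly and $q^N \to q$ in $L_2$. The claim follows by passing to the limit in the equation
$$
\vv^N(x,\rho) = 1 + h^N x + \int_0^x (x - t) \bigl( q^N(t) - \rho^2 \bigr) \vv^N(t,\rho) \, dt.
$$

\smallskip

\textit{Step 3: the spectral data.} The kernels of $X(I + \cF) - I$ and $X^{\top} - I$ vanish for $t < x$, so the same is true for $P - I$. Since $P$ is symmetric, $P = I$. By \eqref{defP},
\begin{equation} \label{expan}
y = \sum_{n = 1}^{\infty} \al_n \langle y, \vv_n \rangle \vv_n, \quad y \in L_2(0,\pi).
\end{equation}
In particular, the functions $c_n = X^{-1} \vv_n$ form a complete system. Since $\| c_n - \cos \tilde \rho_n t \| \le C \xi_n$, the mapping $\cos \tilde \rho_n t \mapsto c_n$ extends to an operator of the form ``identity plus compact''. Its range is dense, so it is invertible. Hence $\{ c_n \}$ and $\{ \vv_n \}$ are bases, and \eqref{expan} with $y = \vv_k$ gives
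$$
\al_k \langle \vv_k, \vv_k \rangle = 1, \qquad \al_n \langle \vv_k, \vv_n \rangle = 0 \quad (n \ne k).
$$
Thus, \eqref{defal} holds, $\langle \vv_k, \vv_n \rangle = 0$ for $n \ne k$, and the numbers $\rho_n^2$ are distinct.

By Green's formula, $\vv_n'(\pi) \vv_k(\pi) = \vv_n(\pi) \vv_k'(\pi)$ for all $n$ and $k$. The Riemann-Lebesgue lemma shows that $\vv_k(\pi) = (-1)^{k-1} + o(1)$. Fix $k$ with $\vv_k(\pi) \ne 0$, and put $H := -\vv_k'(\pi)/\vv_k(\pi)$. Then every $\vv_n$ satisfies \eqref{bc}, so $\rho_n^2$ is an eigenvalue of $L(q,h,H)$. It is algebraically simple, because the existence of an associated function would force $\langle \vv_n, \vv_n \rangle = 0$. An eigenfunction $y$ for any other eigenvalue would satisfy $\langle y, \vv_n \rangle = 0$ for all $n$, contrary to \eqref{expan}. Hence $S$ is the spectral data of $L(q,h,H)$.
\end{proof}

\end{document}
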